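\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\broe}{\mathrm{B}_u}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\Minf}{\mathrm{M}_\infty}
\newcommand{\cstar}{$\mathrm{C}^*$}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spec}{sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
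\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Almost isometric rigidity of uniform Roe algebras]{On the almost isometric rigidity of Banach algebras of band-dominated operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga proved that if two uniform Roe algebras over strictly convex spaces with $1$-symmetric bases admit an isometry which is also an order isomorphism, then their base metric spaces are bijectively coarsely equivalent. He asked whether an isometry alone is enough. We show that much less is enough. For every $1$-symmetric basis of a complex Banach space, other than the unit vector bases of $\ell_1$ and $c_0$, the conclusion holds as soon as the Banach--Mazur distance between the algebras is sufficiently close to $1$. Both exceptions are necessary. We also classify the uniform Roe algebras of all real or complex $1$-symmetric bases up to linear isometry.
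\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{SecIntro}

Band-dominated operators connect operator theory with the large scale geometry of metric spaces (see \cite{Roe,SW17}). The Banach algebras which they form are known as uniform Roe algebras, and the rigidity problem asks how much of the structure of such an algebra is needed to recover the metric space. Braga \cite{Braga} studied this problem for operators on Banach spaces with a basis. We prove that, for $1$-symmetric bases and with exactly two exceptions, the Banach space structure suffices, even if the norm is only known approximately.

As in \cite{Braga}, our metrics are defined on $\N$. They are always \emph{uniformly locally finite} (u.l.f.), meaning that the closed balls satisfy $\sup_x|B_r(x)|<\infty$ for each $r$. All bases are normalized and $1$-symmetric.\footnote{That is, the norm of $\sum_x\xi_xe_x$ does not change when the coefficients are permuted or multiplied by scalars of modulus one.} We identify $1$-equivalent bases, and we write $\cE=\ell_p$ or $\cE=c_0$ if $\cE$ is the unit vector basis of that space. The sequence of biorthogonal functionals of $\cE$ is denoted by $\cE^*$. It is a $1$-symmetric basis of its closed span.

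\begin{definition}
Let $d$ be a u.l.f.\ metric on $\N$ and let $\cE=(e_x)_x$ be a $1$-symmetric basis of a Banach space $E$.
\begin{enumerate}
\item An operator $a\in\cL(E)$ has \emph{propagation at most $r$} if its entries $a_{x,y}=e_x^*(ae_y)$ vanish whenever $d(x,y)>r$.
\item The \emph{uniform Roe algebra} $\broe(d,\cE)$ is the closure in $\cL(E)$ of the operators of finite propagation. For complex $\ell_2$, it is denoted by $\cstu(\N,d)$.
\item We call $\cE$ \emph{extremal} if $\cE=\ell_1$ or $\cE=c_0$.
\end{enumerate}
\end{definition}

Being extremal is an isometric condition. A basis which is only equivalent to that of $\ell_1$ or $c_0$ is not extremal.

Most known rigidity theorems concern multiplicative maps. \v{S}pakula and Willett \cite{SW13} showed, under property A, that an isomorphism $\cstu(\N,d)\cong\cstu(\N,\partial)$ forces the metrics to be coarsely equivalent. Baudier, Braga, Farah, Khukhro, Vignati and Willett \cite{BBFKVW} removed property A and also treated $\ell_p$. Vignati \cite{Vignati} recently obtained a bijective coarse equivalence in the \cstar-algebraic case, and Zhang \cite{Zhang} extended this to coarse spaces. For $\ell_p$ with $p\neq2$, Chung and Li \cite{ChungLi} had obtained a bijective coarse equivalence from an isometric algebra isomorphism.

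Our starting point is \cite[Theorem 1.2]{Braga}, which does not use the product. It states that if $\cE$ and $\cF$ are $1$-symmetric bases of strictly convex spaces, and some linear isometry of $\broe(d,\cE)$ onto $\broe(\partial,\cF)$ is an isomorphism for the entrywise order, then $d$ and $\partial$ are bijectively coarsely equivalent. Problem 8.1 of \cite{Braga} asks whether coarse equivalence still follows without the order. For complex $\ell_2$, a positive answer can now be deduced from Vignati's theorem and Kadison's description of isometries \cite{Kadison}. We know of no earlier answer for general bases.

Our main theorem removes the order, the strict convexity and the exact preservation of the norm. Here $d_{\mathrm{BM}}$ denotes the Banach--Mazur distance, the infimum of $\|\Phi\|\|\Phi^{-1}\|$ over all linear isomorphisms $\Phi$.

\begin{theorem}\label{ThmMain}
Let $\cE$ be a $1$-symmetric basis of a complex Banach space, and suppose that $\cE$ is not extremal. There is $\gamma=\gamma(\cE)>1$ with the following property. If $d$ and $\partial$ are u.l.f.\ metrics on $\N$, $\cF$ is any $1$-symmetric basis of a complex Banach space, and
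\[d_{\mathrm{BM}}\big(\broe(d,\cE),\broe(\partial,\cF)\big)<\gamma,\]
then $(\N,d)$ and $(\N,\partial)$ are bijectively coarsely equivalent, and $\cF$ is equivalent to $\cE$ or to $\cE^*$. In particular, the two Banach algebras are isomorphic or anti-isomorphic.
\end{theorem}

For $\cE=\ell_2$, this strengthens Vignati's theorem: isomorphism of the \cstar-algebras can be replaced by a universal bound on their Banach--Mazur distance. Some bound is needed, by \cite[Theorem 5.2]{Braga}.

Theorem \ref{ThmMain} is an analogue of the theorem of Amir and Cambern for spaces of continuous functions \cite{Amir,Cambern}. Ricard and Roydor \cite{RR} proved such a theorem for the completely bounded distance, for von Neumann algebras and separable nuclear \cstar-algebras. Uniform Roe algebras belong to neither class, and arbitrarily close nonseparable \cstar-algebras need not be isomorphic \cite{CC}.

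At distance exactly attained by an isometry, we obtain a complete classification, over either scalar field.

\begin{theorem}\label{ThmClass}
Let $d$ and $\partial$ be u.l.f.\ metrics on $\N$, and let $\cE$ and $\cF$ be $1$-symmetric bases, both real or both complex.
\begin{enumerate}
\item\label{ClassOne} Suppose that $\cE$ is not extremal. Then $\broe(d,\cE)$ and $\broe(\partial,\cF)$ are linearly isometric if and only if $\cF\in\{\cE,\cE^*\}$ and $(\N,d)$ and $(\N,\partial)$ are bijectively coarsely equivalent.
\item\label{ClassTwo} Suppose that $\cE$ is extremal. Then they are linearly isometric if and only if $\cF$ is extremal and there is a permutation $f$ of $\N$ such that for each $r>0$ there is $s>0$ with
\begin{equation}\label{EqBalls}
|B^d_r(x)|\leq|B^\partial_s(f(x))|\quad\text{and}\quad|B^\partial_r(f(x))|\leq|B^d_s(x)|\quad\text{for all }x.
\end{equation}
\end{enumerate}
In both cases, the isometry can be chosen to be an order isomorphism.
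\end{theorem}

Bases of strictly convex spaces are not extremal, so \eqref{ClassOne} answers \cite[Problem 8.1]{Braga}. We also determine the form of all the isometries in this case (Theorem \ref{ThmForm}). Condition \eqref{EqBalls} holds for any two infinite connected graphs of bounded degree. It follows that the extremal bases must be excluded from Theorem \ref{ThmMain}, and that $\gamma$ must depend on $\cE$ (Example \ref{ExSharp}). Our proof gives no numerical value for $\gamma$.

Section \ref{SecPrelim} fixes notation and collects facts about extreme points. Section \ref{SecHerm} studies Hermitian operators on ultraproducts of uniform Roe algebras. Away from $\ell_2$, these single out the matrix units. The case of $\ell_2$ requires a perturbed version of Vignati's theorem, which is proved in Section \ref{SecClose}. Theorems \ref{ThmMain} and \ref{ThmClass} are proved in Sections \ref{SecAlmost} and \ref{SecIsom}, and Section \ref{SecOpen} contains two open questions.

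\section{Preliminaries}\label{SecPrelim}

The scalars are real or complex in this section and in Section \ref{SecIsom}. They are complex in Sections \ref{SecHerm}--\ref{SecAlmost}.

\subsection{Bases and matrices}
The spaces with bases $\cE$ and $\cF$ are called $E$ and $F$. We view them as sequence spaces, and write $(e_x)_x$ for the unit vectors of either. The space of finitely supported sequences is $c_{00}$. Let $E^\flat$ be the closed span of $\cE^*$ in $E^*$. Then $(E^\flat)^\flat=E$, and $\cE^*$ is extremal if and only if $\cE$ is. For $a\in\cL(E)$,
\begin{equation}\label{EqNorm}
\|a\|=\sup\{|\langle\alpha,a\beta\rangle|\mid\alpha\in B_{E^\flat}\cap c_{00},\ \beta\in B_E\cap c_{00}\},
\end{equation}
where the pairing is bilinear and $B_E$ is the closed unit ball.

A matrix of finite propagation has finitely supported rows and columns. Hence the columns of an element of $\broe(d,\cE)$ lie in $E$ and its rows lie in $E^\flat$. By \eqref{EqNorm}, transposition $a\mapsto a^t$ is an isometric anti-isomorphism of $\broe(d,\cE)$ onto $\broe(d,\cE^*)$.

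For $u\in E$ and $v\in E^\flat$, the \emph{elementary tensor} $u\otimes v$ is the matrix $[u_xv_y]$. It has norm $\|u\|\|v\|$ and belongs to $\Minf(\cE)$, the closure of the finitely supported matrices. Note that $\Minf(\cE)\subset\broe(d,\cE)$. We put $e_{x,y}=e_x\otimes e_y^*$,\footnote{The order of the indices is opposite to that in \cite{Braga}.} and $\chi_S$ denotes the coordinate projection associated with $S\subset\N$. The operators
\[P_x(a)=e_{x,x}a,\qquad Q_y(a)=ae_{y,y},\qquad\Pi_{x,y}=P_xQ_y\]
are contractive projections of $\broe(d,\cE)$ onto a row, a column and an entry.

\subsection{Controlled sets and coarse equivalences}
A set $G\subset\N^2$ is \emph{$d$-controlled} if $d$ is bounded on it. A map $f:(\N,d)\to(\N,\partial)$ is \emph{coarse} if $f\times f$ sends controlled sets to controlled sets. It is a \emph{bijective coarse equivalence} if it is a bijection and both $f$ and $f^{-1}$ are coarse. Two maps $f,g$ into $(\N,\partial)$ are \emph{close} if $\sup_x\partial(f(x),g(x))<\infty$.

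A \emph{matching} is a subset of $\N^2$ which meets each row and each column at most once. We use three standard facts.
\begin{itemize}
\item[(C1)] Each controlled set is a finite union of controlled matchings (see \cite[Lemma 2.2]{Braga}).
\item[(C2)] A matrix supported on a controlled matching, with entries of modulus at most $1$, is a contraction in $\broe(d,\cE)$.
\item[(C3)] If $a\in\broe(d,\cE)$ and $\delta>0$, then $\{p\in\N^2\mid|a_p|\geq\delta\}$ is controlled.
\end{itemize}
Here (C2) follows from $1$-symmetry, and (C3) follows by approximating $a$ to within less than $\delta$ by an operator of finite propagation.

\begin{lemma}\label{LemEntries}
Let $\Phi:\broe(d,\cE)\to\broe(\partial,\cF)$ be a linear bijection with $\|a\|\leq\|\Phi(a)\|\leq2\|a\|$ for all $a$. Suppose that $f$ and $g$ are permutations of $\N$ such that
\[\|\Phi\Pi_{x,y}\Phi^{-1}-\Pi_{f(x),g(y)}\|\leq1/4\quad\text{for all }x,y.\]
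Then $f$ is a bijective coarse equivalence, and $\cE$ is equivalent to $\cF$.
\end{lemma}

\begin{proof}
Let $\sigma=f\times g$. If $b=\Phi(a)$ and $p\in\N^2$, the hypothesis gives $\|a_p\Phi(e_p)-b_{\sigma(p)}e_{\sigma(p)}\|\leq\|b\|/4$. Therefore
\begin{equation}\label{EqEntries}
|b_{\sigma(p)}|\geq|a_p|-\|a\|/2\quad\text{and}\quad2|a_p|\geq|b_{\sigma(p)}|-\|b\|/4.
\end{equation}
Take first $a$, and then $b$, to be the indicator matrix of a controlled matching. By (C1)--(C3), both $\sigma$ and $\sigma^{-1}$ preserve controlled sets. Applied to the diagonal, this says that $f$ and $g$ are close. Since $\partial(f(x),f(y))\leq\partial(f(x),g(y))+\partial(g(y),f(y))$, the map $f$ is coarse. The same argument applies to $f^{-1}$.

Define $T:E\to F$ by $(Tu)_x=\Phi(u\otimes e_1^*)_{f(x),g(1)}$. Then $\|T\|\leq2$, and the diagonal entries of $T$ have modulus at least $1/2$ by \eqref{EqEntries}. Averaging $DTD$ over diagonal sign matrices $D$ shows that the diagonal of $T$ has norm at most $2$. So $\|u\|_F\leq4\|u\|_E$ on $c_{00}$. An estimate in the other direction follows in the same way from $\Phi^{-1}$.
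\end{proof}

\subsection{Extreme functionals}
For a Banach space $Z$, let $\ext(Z^*)$ be the set of extreme points of $B_{Z^*}$. The set $\ext(E^*)$ is invariant under permutations and unimodular multiplications of the coordinates.

\begin{lemma}\label{LemTwoCoord}
Suppose that $\cE$ is not extremal, and let $x\neq y$. There are $\xi,\xi'\in\ext(E^*)$ with nonnegative coordinates such that $\xi_x\xi_y\neq0$ and $\xi'_x\neq\xi'_y$.
\end{lemma}

\begin{proof}
Each $u\in E$ is normed by an element of $\ext(E^*)$. If every such element has only one nonzero coordinate, then $\|u\|=\|u\|_\infty$. If every such element has coordinates of constant modulus, then one which norms $e_1$ has unimodular coordinates, and so $\|u\|=\|u\|_1$. Both cases are excluded, and the invariance of $\ext(E^*)$ gives the result.
\end{proof}

The next lemma is a case of the known description of the extreme functionals on spaces of operators \cite{RS,LO}. We include a proof.

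\begin{lemma}\label{LemExtreme}
Let $Z$ be $\Minf(\cE)$ or $\broe(d,\cE)$.
\begin{enumerate}
\item\label{ExtOne} If $\phi\in\ext(Z^*)$, then for all $u,u'\in E$ and $v,v'\in E^\flat$,
\[\phi(u\otimes v)\phi(u'\otimes v')=\phi(u\otimes v')\phi(u'\otimes v).\]
\item\label{ExtTwo} If $\xi\in\ext(E^*)$ and $\eta\in\ext((E^\flat)^*)$, then some $\phi\in\ext(Z^*)$ satisfies $\phi(u\otimes v)=\xi(u)\eta(v)$ for all $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{ExtOne} The functionals in \eqref{EqNorm} satisfy the identity and form a balanced norming set. By Milman's theorem, their weak$^*$ closure contains $\ext(Z^*)$.

\eqref{ExtTwo} First let $Z=\Minf(\cE)$. The functionals $\xi'\otimes\eta'$, for $(\xi',\eta')$ in the weak$^*$ compact metrizable set $K=B_{E^*}\times B_{(E^\flat)^*}$, form a compact balanced norming subset of $B_{Z^*}$. So each element of $B_{Z^*}$ is represented by a probability measure on $K$. Suppose that $\xi\otimes\eta=(\phi_1+\phi_2)/2$ with $\phi_1,\phi_2\in B_{Z^*}$, and let $\mu$ be the average of measures representing $\phi_1$ and $\phi_2$.

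Choose $v_k\in B_{E^\flat}$ with $\eta(v_k)\to1$, and let $\theta$ be a weak$^*$ cluster point in $L_\infty(\mu)$ of the functions $(\xi',\eta')\mapsto\eta'(v_k)$. Then $|\theta|\leq1$ and $\xi=\int\theta\xi'\,d\mu$. As $\xi$ is extreme, $\theta\xi'=\xi$ almost everywhere, and so $|\theta|=1$. It follows that $\eta=\int\bar\theta\eta'\,d\mu$, whence $\bar\theta\eta'=\eta$ almost everywhere. Thus $\xi'\otimes\eta'=\xi\otimes\eta$ almost everywhere, and $\phi_1=\phi_2$.

For $Z=\broe(d,\cE)$, the norm one extensions of $\xi\otimes\eta$ form a nonempty weak$^*$ compact face of $B_{Z^*}$. Take an extreme point of this face.
\end{proof}

\section{Hermitian operators on ultraproducts}\label{SecHerm}

A bounded operator $H$ on a complex Banach space is \emph{Hermitian} if $\exp(itH)$ is an isometry for every $t\in\R$. The Hermitian operators form a real vector space, which is closed under $(H,K)\mapsto i[H,K]$ and under conjugation by surjective isometries. Their spectra are real, and their norms equal their spectral radii (see \cite{BD,Sinclair}). Their use in the study of isometries goes back to Lumer \cite{Lumer}. The dichotomy below is modeled on the theory of Hilbert components of Kalton and Wood \cite{KW}.

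Fix a nonprincipal ultrafilter $\omega$ on $\N$, u.l.f.\ metrics $d_n$ and $1$-symmetric bases $\cE_n$. Consider the Banach space ultraproducts
\[\cA=\prod_\omega\broe(d_n,\cE_n),\qquad\bE=\prod_\omega E_n,\qquad\bE^\flat=\prod_\omega E_n^\flat,\]
and the set-theoretic ultrapower $I=\N^\N/\omega$. Recall that a bounded sequence of operators $(T_n)_n$ induces an operator of norm $\lim_\omega\|T_n\|$ between the ultraproducts.

For $x,y\in I$, $u\in\bE$ and $v\in\bE^\flat$, we define $e_x$, $e_{x,y}$, $u_x$, $u\otimes v$, $P_x$, $Q_y$ and $\Pi_{x,y}$ using representing sequences. Then $P_x$ and $Q_y$ are Hermitian projections on $\cA$, the range of $P_x$ is $e_x\otimes\bE^\flat$, and the range of $\Pi_{x,y}$ is spanned by $e_{x,y}$. For $x\neq y$, put $J_{x,y}=e_{y,x}-e_{x,y}$.

\begin{definition}
The sequence $(\cE_n)_n$ \emph{admits rotations} if, for all $t\in\R$,
\[\lim_\omega\|\exp(tJ_{1,2})\|_{\cL(E_n)}=1.\]
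\end{definition}

By $1$-symmetry, this holds if and only if $(\exp(tJ_{x,y}))_{t\in\R}$ acts isometrically on $\bE$ for some, or equivalently all, distinct $x,y\in I$. By transposition, it holds for $(\cE_n)_n$ if and only if it holds for $(\cE^*_n)_n$.

If the constant sequence $\cE$ admits rotations, then $\cE=\ell_2$. Indeed, two coordinates $s,t\geq0$ of a vector can then be replaced by $\sqrt{s^2+t^2}$ and $0$ without changing its norm, and we may induct on the size of the support.

\begin{proposition}\label{PropCommute}
If $(\cE_n)_n$ does not admit rotations, then every Hermitian operator $H$ on $\cA$ commutes with $P_x$ and $Q_x$ for all $x\in I$. In particular, each $e_{x,y}$ is an eigenvector of $H$.
\end{proposition}

\begin{proof}
Fix $x\neq y$ in $I$, and put
\[P=P_x,\qquad R=1-P_x-P_y,\qquad K=RHP+PHR.\]
For signs $\eps$ and $\delta$, the operator $D=\eps P+P_y+\delta R$ is an isometric involution. The average of $\eps\delta DHD$ over the four choices of signs is $K$, so $K$ is Hermitian.

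\begin{claim}
$K=0$.
\end{claim}

\begin{proof}
Let $\tau$ be the isometry of $\cA$ which exchanges the rows $x$ and $y$, and let $S=PHRHP$. Since $\tau R=R\tau=R$ and $P\tau P=0$, we have $K\tau K=S$. Hence
\[W:=\tau S-S\tau=[\tau K\tau,K].\]
So $iW$ is Hermitian, and $\exp(tW)$ is an isometry for all real $t$.

Suppose that $K\neq0$. Its spectrum contains a real number $\lambda\neq0$, which is a boundary point of the spectrum and hence an approximate eigenvalue. Choose unit vectors $a_k\in\cA$ with $Ka_k-\lambda a_k\to0$. Then $\liminf_k\|Pa_k\|>0$. Otherwise, along a subsequence, $Pa_k\to0$, and the identity $RK=RHP$ gives $Ra_k\to0$. This would force $Ka_k\to0$.

As $PK^2=SP$, we have $(S-\lambda^2)Pa_k\to0$. Normalizing $Pa_k$, we obtain unit vectors $v_k\in\bE^\flat$ with $(S-\lambda^2)(e_x\otimes v_k)\to0$. For every $u\in\bE$ we have $S(u\otimes v_k)=u_xS(e_x\otimes v_k)$, and therefore
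\[W(u\otimes v_k)-(\lambda^2J_{x,y}u)\otimes v_k\to0.\]
By induction, the same relation holds between the powers of $W$ and those of $\lambda^2J_{x,y}$. Summing the exponential series gives
\[\|\exp(t\lambda^2J_{x,y})u\|=\lim_k\|\exp(tW)(u\otimes v_k)\|=\|u\|.\]
Thus $(\cE_n)_n$ admits rotations, a contradiction.
\end{proof}

The claim gives $RHP=PHR=0$. So, for every $y\neq x$,
\[(1-P_x)HP_x=P_yHP_x\quad\text{and}\quad P_xH(1-P_x)=P_xHP_y.\]
Using two different values of $y$, we see that these operators vanish. Hence $H$ commutes with $P_x$. The statement for $Q_x$ follows by transposition.
\end{proof}

The converse lets us recognize the matrix units from the norm.

\begin{proposition}\label{PropEigen}
Suppose that $a\in\cA\setminus\{0\}$ is an eigenvector of every Hermitian operator on $\cA$. Then $a$ is a multiple of some $e_{x,y}$, and $(\cE_n)_n$ does not admit rotations.
\end{proposition}

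\begin{proof}
We may assume that $a=(a_n)_n$ with $\|a_n\|=1$. For any sets $S_n\subset\N$, left multiplication by $(\chi_{S_n})_n$ is a Hermitian projection, so it sends $a$ to $a$ or to $0$. Let $x_n$ be the least $m$ with $\|\chi_{[1,m]}a_n\|>1/2$. Then $(\chi_{[1,x_n]})_n$ fixes $a$, while $(\chi_{[1,x_n-1]})_n$ annihilates it. So $P_xa=a$ for $x=(x_n)_n$. Similarly $Q_ya=a$ for some $y$, and $a$ is a multiple of $e_{x,y}$.

If $(\cE_n)_n$ admitted rotations, then left multiplication by $iJ_{x,z}$, for $z\neq x$, would be Hermitian. But it sends $e_{x,y}$ to $ie_{z,y}$.
\end{proof}

The next lemma will recover the rows and columns. It is the only step in the proof of Theorem \ref{ThmMain} which needs $\cE$ not to be extremal.

\begin{lemma}\label{LemLines}
Suppose that $\cE_n=\cE$ for all $n$, and that $\cE$ is not extremal. Let $G\subset I^2$. If a Hermitian operator $H$ on $\cA$ satisfies $He_p=e_p$ for $p\in G$ and $He_p=0$ for $p\notin G$, then $G$ is a union of rows or a union of columns.
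\end{lemma}

\begin{proof}
Let $h$ be the indicator function of $G$. Given $x_1\neq x_2$ and $y_1\neq y_2$, extend them to injective sequences $(x_j)_j$ and $(y_k)_k$ in $I$. By $1$-symmetry, $e_{j,k}\mapsto e_{x_j,y_k}$ identifies $\Minf(\cE)$ isometrically with a subspace of $\cA$. Each $\exp(itH)$ maps this subspace isometrically onto itself.

By Lemmas \ref{LemTwoCoord} and \ref{LemExtreme}, there is $\phi=\xi\otimes\eta\in\ext(\Minf(\cE)^*)$ with $\xi_1\xi_2\eta_1\eta_2\neq0$. The functional $\phi\circ\exp(itH)$ is also extreme. Applying Lemma \ref{LemExtreme}\eqref{ExtOne} to it gives
\[e^{it(h(x_1,y_1)+h(x_2,y_2))}=e^{it(h(x_1,y_2)+h(x_2,y_1))}\quad\text{for all }t\in\R.\]
So the two sums in the exponents agree. Consequently $h(x,y)=h_1(x)+h_2(y)$ for some real functions $h_1$ and $h_2$. If neither were constant, $h$ would take at least three values.
\end{proof}

\section{Rigidity for close uniform Roe algebras on $\ell_2$}\label{SecClose}

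For $\ell_2$, the norm does not determine the matrix units, and we need the following result instead.

\begin{theorem}\label{ThmClose}
Let $d$ and $\partial$ be u.l.f.\ metrics on $\N$, let $u$ be a unitary on $\ell_2$, and let $\kappa<1/2$. Suppose that every contraction in either of the algebras $u\cstu(\N,d)u^*$ and $\cstu(\N,\partial)$ is at distance at most $\kappa$ from the other algebra. Then $(\N,d)$ and $(\N,\partial)$ are bijectively coarsely equivalent.
\end{theorem}

The case $\kappa=0$ is Vignati's theorem. We combine ideas from the exact case in a way that tolerates a fixed error. These are the Baire category argument of Braga and Farah \cite[Lemma 4.9]{BF}, the random diagonal unitaries used by Zhang \cite{Zhang}, Vignati's slowly varying cutoff functions \cite{Vignati}, and the use of Hall's theorem by White and Willett \cite{WW}.

We assume the hypotheses of Theorem \ref{ThmClose} throughout this section. They are symmetric under exchanging $(d,u)$ with $(\partial,u^*)$. An operator is \emph{$\eps$-$s$-approximable} if it is within $\eps$ of some operator of propagation at most $s$.

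\begin{lemma}\label{LemBaire}
For each $d$-controlled matching $G$ there is $s>0$ such that $uau^*$ is $\frac12$-$s$-approximable with respect to $\partial$ for every contraction $a$ supported on $G$.
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa,1/2)$, and let $\D$ be the closed unit disk. For $c$ in the compact space $\D^G$, put $b_c=u(\sum_{p\in G}c_pe_p)u^*$. This depends continuously on $c$ in the weak operator topology. For $s\in\N$, let $K_s$ be the set of $c$ for which $b_c$ is $\kappa'$-$s$-approximable. These sets cover $\D^G$. They are closed, since the closed balls of $\cL(\ell_2)$ are compact, and the operators of propagation at most $s$ form a closed set, in the weak operator topology.

Baire's theorem gives $s$, a finite set $G_0\subset G$ and $c^0\in\D^{G_0}$ such that $c^0+c\in K_s$ for all $c\in\D^{G\setminus G_0}$. For such $c$, the operator $b_c=(b_{c^0+c}-b_{c^0-c})/2$ is $\kappa'$-$s$-approximable. The operators $b_c$ with $c\in\D^{G_0}$ form a norm compact set of finite rank operators. After increasing $s$, they are all $(\frac12-\kappa')$-$s$-approximable. Adding the two parts proves the lemma.
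\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClose}]
We write $x,x'$ for points of $(\N,d)$ and $y$ for points of $(\N,\partial)$. Define probability measures by
\[\mu_x(S)=\|\chi_Sue_x\|^2\quad\text{and}\quad\nu_y(S)=\|\chi_Su^*e_y\|^2,\]
so that $\mu_x(\{y\})=\nu_y(\{x\})=|u_{y,x}|^2$. Observe that $\|\chi_Sue_{x,x'}u^*\chi_{S'}\|^2=\mu_x(S)\mu_{x'}(S')$. By Lemma \ref{LemBaire} and (C1), for each $t$ there is $s(t)$ such that
\begin{equation}\label{EqFar}
d(x,x')\leq t\ \text{ and }\ \partial(S,S')\geq s(t)\quad\text{imply}\quad\mu_x(S)\mu_{x'}(S')\leq1/4.
\end{equation}
Applying the lemma and its symmetric version to the diagonal, fix $r\geq1$ such that $uDu^*$ and $u^*Du$ are $\frac12$-$r$-approximable, with respect to $\partial$ and $d$ respectively, for all diagonal contractions $D$.

\begin{claim}\label{ClaimConc}
There are $R>0$ and $f:\N\to\N$ such that, for all $x$,
\[\nu_{f(x)}(B_r(x))\geq3/4\quad\text{and}\quad\mu_x(B_R(f(x)))\geq5/8.\]
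\end{claim}

\begin{proof}
For every diagonal sign matrix $D$, we have $\|\chi_{B_r(x)^c}u^*Due_x\|^2\leq1/4$. If the signs are independent and uniform, the expectation of $|(u^*Du)_{x',x}|^2$ is $\sum_y|u_{y,x'}|^2|u_{y,x}|^2$. This gives the first of the inequalities
\[\sum_y\mu_x(\{y\})\,\nu_y(B_r(x)^c)\leq\frac14,\qquad\sum_{x'}\nu_y(\{x'\})\,\mu_{x'}(B_r(y)^c)\leq\frac14,\]
and the second follows by symmetry.

By the first inequality, we can choose $y=f(x)$ with $\nu_y(B_r(x))\geq3/4$. By the second, some $x'\in B_r(x)$ has $\mu_{x'}(B_r(y))\geq2/3$. Put $R=r+s(r)$. Then \eqref{EqFar}, with $S=B_R(y)^c$ and $S'=B_r(y)$, yields $\mu_x(B_R(y)^c)\leq3/8$.
\end{proof}

By symmetry, after enlarging $R$, there is also a map $g$ with
\[\mu_{g(y)}(B_r(y))\geq3/4\quad\text{and}\quad\nu_y(B_R(g(y)))\geq5/8.\]
Since $(5/8)^2>1/4$, \eqref{EqFar} shows that $d(x,x')\leq t$ implies $\partial(f(x),f(x'))\leq2R+s(t)$. So $f$ is coarse, and likewise $g$ is coarse. The balls $B_r(x)$ and $B_R(g(f(x)))$ intersect, because their $\nu_{f(x)}$-measures add up to more than $1$. So $g\circ f$ is close to the identity, and likewise $f\circ g$ is.

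\begin{claim}
There is $L>0$ such that $|A|\leq|\bigcup_{x\in A}B_{R+L}(f(x))|$ for all finite nonempty $A\subset\N$.
\end{claim}

\begin{proof}
Let $N=\sup_y|B_r(y)|$ and $L=24rN$. Put $S=\bigcup_{x\in A}B_R(f(x))$ and
\[\varphi(y)=\max\{0,1-\partial(y,S)/L\}.\]
We view $\varphi$ as a diagonal operator. Given a diagonal sign matrix $D$, choose $b$ of propagation at most $r$ with $\|uDu^*-b\|\leq1/2$. The matrix $[\varphi,b]$ has at most $N$ nonzero entries in each row and column, each of modulus at most $3r/(2L)$. So $\|[\varphi,b]\|\leq1/16$. Since $\|\varphi-\frac12\|\leq\frac12$,
\[\|[\varphi,uDu^*]\|\leq\|[\varphi-\tfrac12,uDu^*-b]\|+\|[\varphi,b]\|\leq9/16.\]
Thus $h=u^*\varphi u$ satisfies $\|h-DhD\|\leq9/16$. Averaging over $D$, we see that $h$ is within $9/16$ of its diagonal. For $x\in A$, Claim \ref{ClaimConc} gives $h_{x,x}\geq\mu_x(S)\geq10/16$. Therefore $\chi_Ah\chi_A\geq\chi_A/16$ as self-adjoint operators, and $|A|\leq\rank(h)=\rank(\varphi)$. This proves the claim.
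\end{proof}

Hall's marriage theorem now gives an injection $f_1$ close to $f$. By symmetry, there is an injection $g_1$ close to $g$. The Schr\"oder--Bernstein construction gives a bijection $k$ such that, for each $x$, either $k(x)=f_1(x)$ or $g_1(k(x))=x$. Since $f$ and $g$ are coarse and are inverse to each other up to closeness, $k$ is close to $f$ and $k^{-1}$ is close to $g$. So both are coarse.
\end{proof}

\section{Rigidity for almost isometries}\label{SecAlmost}

We need one more standard fact. Let $\cH$ be a Hilbert space with a conjugation $C$, and write $a^t=Ca^*C$ for $a\in\cL(\cH)$.

\begin{lemma}\label{LemKadison}
Let $\cA,\cB\subset\cL(\cH)$ be \cstar-algebras which contain the identity and the compact operators.
\begin{enumerate}
\item\label{KadOne} Every surjective linear isometry $\cA\to\cB$ is of the form $a\mapsto uav$ or $a\mapsto ua^tv$, for some unitaries $u,v\in\cL(\cH)$.
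\item\label{KadTwo} Every Hermitian projection on $\cA$ is left or right multiplication by an orthogonal projection in $\cL(\cH)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{KadOne} By Kadison's theorem \cite{Kadison}, the isometry is a Jordan $*$-isomorphism followed by multiplication by a unitary. Since $\cB$ is prime, the Jordan isomorphism is multiplicative or anti-multiplicative \cite{Herstein}. After a transposition if necessary, it is a $*$-isomorphism. It preserves the compact operators, which form the least nonzero closed ideal. So it is implemented by a unitary on this ideal, and hence on the whole algebra.

\eqref{KadTwo} Let $P$ be a Hermitian projection. The map $1+(i-1)P$ is the square of the isometry $\exp(i\pi P/4)$. By \eqref{KadOne}, it has the form $a\mapsto uav$. On the Hilbert--Schmidt operators, this map has spectrum $\spec(u)\spec(v)$, which must therefore lie in $\{1,i\}$. If both $\spec(u)$ and $\spec(v)$ had two points, multiplication by a scalar other than $1$ would preserve $\{1,i\}$, which is impossible. So one of $u,v$ is scalar, and we may take it to be $1$. The other is then $1+(i-1)p$ for an orthogonal projection $p$.
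\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The last assertion follows from the others, using conjugation by a permutation matrix and, if necessary, transposition.

Suppose that no $\gamma$ works. Then for each $n$ there are $d_n$, $\partial_n$ and $\cF_n$ for which the conclusion fails, and a linear bijection
\[\Phi_n:\broe(d_n,\cE)\to\broe(\partial_n,\cF_n)\quad\text{with}\quad\|a\|\leq\|\Phi_n(a)\|\leq(1+1/n)\|a\|.\]
These maps induce a surjective linear isometry $\Phi:\cA\to\cB$ between the ultraproducts. We show that the conclusion holds for $\omega$-almost all $n$, which is a contradiction.

\medskip\noindent\textbf{Case 1: $\cE\neq\ell_2$.}
The constant sequence $\cE$ does not admit rotations. By Proposition \ref{PropCommute}, each $e_p$, for $p\in I^2$, is an eigenvector of all Hermitian operators on $\cA$. So $\Phi(e_p)$ has the same property in $\cB$. By Proposition \ref{PropEigen}, it is a multiple of some $e_{\sigma(p)}$, and $(\cF_n)_n$ does not admit rotations. The same reasoning now applies to $\Phi^{-1}$, so $\sigma$ is a permutation of $I^2$.

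The projection $\Phi\Pi_p\Phi^{-1}$ is a product of two Hermitian operators on $\cB$, and therefore commutes with $\Pi_{\sigma(p)}$. These two projections have the same range, so
\begin{equation}\label{EqPi}
\Phi\Pi_p\Phi^{-1}=\Pi_{\sigma(p)}.
\end{equation}

Apply Lemma \ref{LemLines} to the operators $\Phi^{-1}P_x\Phi$ and $\Phi^{-1}Q_y\Phi$. It shows that the preimage under $\sigma$ of any row or column is a union of rows or a union of columns. The preimages of a row and of a column meet in exactly one point. So one of them is a single row and the other is a single column. As this holds for every such pair, $\sigma$ either preserves the families of rows and of columns, or exchanges them. Composing each $\Phi_n$ with transposition and replacing $\cF_n$ by $\cF_n^*$ does not affect the desired conclusion. We may thus assume that $\sigma$ is a product $f\times g$ of two permutations of $I$.

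Now define relations
\[\sigma_n=\{(p,q)\in\N^2\times\N^2\mid\|\Phi_n\Pi_p\Phi_n^{-1}-\Pi_q\|\leq1/4\}.\]
For $p=(p_n)_n$ and $q=(q_n)_n$ in $I^2$, \eqref{EqPi} gives
\[\lim_\omega\|\Phi_n\Pi_{p_n}\Phi_n^{-1}-\Pi_{q_n}\|=\|\Pi_{\sigma(p)}-\Pi_q\|.\]
This is $0$ if $q=\sigma(p)$, and at least $1$ otherwise. So the ultraproduct of the relations $\sigma_n$ is the graph of $f\times g$. Being the graph of a product of two permutations is a first order property: it describes a bijection which preserves, in both directions, equality of first coordinates and equality of second coordinates. By \L o\'s's theorem, $\omega$-almost every $\sigma_n$ has this property. Lemma \ref{LemEntries} gives the conclusion for these $n$.

\medskip\noindent\textbf{Case 2: $\cE=\ell_2$.}
Let $\cH=\prod_\omega\ell_2$, with the conjugation induced by coordinatewise conjugation. Then $\prod_\omega\cL(\ell_2)$ is a \cstar-subalgebra of $\cL(\cH)$. The algebra $\cA$ is closed under transposition and contains every rank one operator on $\cH$, so Lemma \ref{LemKadison} applies to it.

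\begin{claim}
For $\omega$-almost all $n$, the basis $\cF_n$ is equivalent to that of $\ell_2$, with constants tending to $1$ along $\omega$.
\end{claim}

\begin{proof}
The operators $\Phi^{-1}P_1\Phi$ and $\Phi^{-1}Q_1\Phi$ are Hermitian projections on $\cA$ whose product has rank one. A one-sided multiplication on $\cA$ is zero or has infinite rank. By Lemma \ref{LemKadison}\eqref{KadTwo}, these operators are therefore multiplications by orthogonal projections on opposite sides, and both orthogonal projections have rank one.

A rank one orthogonal projection on $\cH$ is induced by a sequence of such projections on $\ell_2$. So there are operators $M_n$ on $\cstu(\N,d_n)$, each a one-sided multiplication by a rank one orthogonal projection, such that
\[\delta_n=\|\Phi_n^{-1}Q_1\Phi_n-M_n\|\]
tends to $0$ along $\omega$. The range of $M_n$ is a Hilbert space. For $w\in F_n$, put $T_nw=M_n\Phi_n^{-1}(w\otimes e_1^*)$. Then
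\[c_n\|w\|\leq\|T_nw\|\leq\|w\|,\quad\text{where }c_n=(1+1/n)^{-1}-\delta_n.\]
For $w\in c_{00}$, the average of $\|T_n(\sum_x\pm w_xe_x)\|^2$ over the signs equals $\sum_x|w_x|^2\|T_ne_x\|^2$. When $c_n>0$, it follows that $c_n\|w\|_2\leq\|w\|\leq c_n^{-1}\|w\|_2$.
\end{proof}

By the claim, $\cB$ is isometrically identified with $\prod_\omega\cstu(\N,\partial_n)$. After composing each $\Phi_n$ with transposition on its domain if necessary, Lemma \ref{LemKadison}\eqref{KadOne} gives unitaries $u,v\in\cL(\cH)$ with $\Phi(a)=uav$. Since $uv=\Phi(1)$ is a unitary in $\cB$,
\[u\cA u^*=\Phi(\cA)(uv)^*=\cB.\]

Let $(\zeta_n)_n$ represent $\zeta=v^*e_1$. For $w\in\cH$ we have $uw=\Phi(w\otimes e_1^*)\zeta$. So $u$ is induced by the operators $u_nw=\Phi_n(w\otimes e_1^*)\zeta_n$ on $\ell_2$. Both $\|u_n^*u_n-1\|$ and $\|u_nu_n^*-1\|$ tend to $0$ along $\omega$. By polar decomposition, we may assume that the $u_n$ are unitary. Then
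\[\prod_\omega u_n\cstu(\N,d_n)u_n^*=\prod_\omega\cstu(\N,\partial_n).\]
Hence the hypothesis of Theorem \ref{ThmClose} holds with $\kappa=1/4$ for $\omega$-almost all $n$. Indeed, contractions witnessing its failure would define an element of one ultraproduct which does not belong to the other. Theorem \ref{ThmClose} and the claim give the conclusion.
\end{proof}

\section{Classification up to isometry}\label{SecIsom}

The scalars are again real or complex. In place of Hermitian operators, we use the quadratic equations satisfied by the extreme functionals. For earlier work on isometries of injective tensor products, under strict convexity assumptions, see \cite{Jarosz}.

\subsection{Preservation of rank one operators}
For $a\in\broe(d,\cE)$, let $\hat a$ be the bilinear form $(\alpha,\beta)\mapsto\langle\alpha,a\beta\rangle$ on $c_{00}\times c_{00}$.

\begin{lemma}\label{LemQuadratic}
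Suppose that $\cE$ is not extremal, and let $a_j,b_j\in\broe(d,\cE)$ for $j\leq m$. If $q(\phi)=\sum_j\phi(a_j)\phi(b_j)$ vanishes on $\ext(\broe(d,\cE)^*)$, then $\sum_j\hat a_j\hat b_j$ vanishes on $c_{00}\times c_{00}$.
\end{lemma}

\begin{proof}
We use the same letter for a quadratic form and its symmetric bilinear form. Suppose that a quadratic form $q$ vanishes at
\[\pm s\psi\pm t\psi'+\rho\quad\text{and}\quad\pm t\psi\pm s\psi'+\rho\]
for all choices of signs, where $s,t\geq0$. Then
\begin{equation}\label{EqSigns}
st\,q(\psi,\psi')=0\quad\text{and}\quad(s^2-t^2)(q(\psi)-q(\psi'))=0.
\end{equation}
The first equation follows by averaging the first four values against the product of the signs. The second follows by subtracting the averages of the two groups of values.

\begin{claim}
Let $q_0(\xi)=\sum_j\xi(u_j)\xi(w_j)$ be a finite sum with $u_j,w_j\in E$. If $q_0$ vanishes on $\ext(E^*)$, then it vanishes on $c_{00}$.
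\end{claim}

\begin{proof}
Fix $x\neq y$. Apply \eqref{EqSigns} with $\psi=e_x^*$ and $\psi'=e_y^*$ to each of the two extreme points in Lemma \ref{LemTwoCoord}. We get $q_0(e_x^*,e_y^*)=0$ and $q_0(e_x^*)=q_0(e_y^*)$. Since $E\subset c_0$, we have $q_0(e_y^*)\to0$ as $y\to\infty$. So all these numbers vanish.
\end{proof}

For $\xi\in E^*$, let $\xi^y$ be the functional $a\mapsto\xi(ae_y)$. Take $\xi\in\ext(E^*)$ and a nonnegative $\eta\in\ext((E^\flat)^*)$, and let $\phi$ be given by Lemma \ref{LemExtreme}\eqref{ExtTwo}. Since $Q_ya=(ae_y)\otimes e_y^*$, for $x\neq y$ we have
\[\phi=\eta_x\xi^x+\eta_y\xi^y+\rho,\quad\text{where }\rho=\phi\circ(1-Q_x-Q_y).\]
Exchanging the columns $x$ and $y$, or changing their signs, is a surjective isometry which fixes $\rho$. So \eqref{EqSigns} applies. Using Lemma \ref{LemTwoCoord} for $\cE^*$ to choose $\eta$, we obtain
\[q(\xi^x,\xi^y)=0\quad\text{and}\quad q(\xi^x)-q(\xi^y)=0\]
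for all $\xi\in\ext(E^*)$. As functions of $\xi$, both expressions are of the type in the claim. They therefore vanish for every $\xi=\alpha\in c_{00}$. The rows of $a_j$ and $b_j$ lie in $c_0$, so $q(\alpha^y)\to0$, and thus $q(\alpha^y)=0$ for all $y$. It follows that $q(\sum_y\beta_y\alpha^y)=0$ for all $\beta\in c_{00}$, as required.
\end{proof}

\begin{proposition}\label{PropRankOne}
Suppose that $\cE$ is not extremal and that $\Psi:\broe(\partial,\cF)\to\broe(d,\cE)$ is a surjective linear isometry. Then $\cF$ is not extremal, and both $\Psi$ and $\Psi^{-1}$ send elementary tensors to elementary tensors.
\end{proposition}

\begin{proof}
Suppose that $\cF$ is extremal. The contractive functionals which depend on a single row or a single column then form a balanced norming set for $\broe(\partial,\cF)$. By Milman's theorem, every extreme functional satisfies $\phi(e_{1,1})\phi(e_{2,2})=0$. Since $\Psi^*$ preserves extreme points, Lemma \ref{LemQuadratic} shows that the bilinear forms of $\Psi(e_{1,1})$ and $\Psi(e_{2,2})$ have product zero. This is impossible, as both are nonzero.

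Now take linearly independent pairs $u,u'\in F$ and $v,v'\in F^\flat$. The operators
\[a=\Psi(u\otimes v),\quad a'=\Psi(u'\otimes v'),\quad b=\Psi(u\otimes v'),\quad b'=\Psi(u'\otimes v)\]
are linearly independent. By Lemmas \ref{LemExtreme}\eqref{ExtOne} and \ref{LemQuadratic}, $\hat a\hat a'=\hat b\hat b'$.

Suppose that $a$ has rank at least two. Restrict the four forms to finitely many coordinates, chosen so that they remain independent and $\hat a$ still has rank at least two. A bilinear form of rank at least two is not a product of two linear forms, so it is an irreducible polynomial. By unique factorization, $\hat a$ divides $\hat b$ or $\hat b'$, and is therefore proportional to it. This contradicts independence.

So $a$ has rank one. Its columns lie in $E$ and its rows lie in $E^\flat$, so it is an elementary tensor. As $\cF$ is not extremal, the same argument applies to $\Psi^{-1}$.
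\end{proof}

\subsection{The form of the isometries}
A \emph{weighted permutation} is a permutation matrix multiplied by a diagonal matrix with unimodular entries. We use the following classical theorem: if $\cE\neq\ell_2$ is $1$-symmetric, then every surjective linear isometry of $E$ is a weighted permutation. See \cite{BS} for real scalars and \cite{Arazy} for complex scalars.

It follows that any surjective linear isometry $U:E\to F$ forces $\cE=\cF$, and is a weighted permutation unless $\cE=\ell_2$. Indeed, if one of the spaces is a Hilbert space, then both bases are orthonormal. Otherwise, consider the isometric involutions $\rho$ with $\rank(1-\rho)=1$. By the theorem, each is either a sign change $1-2e_{x,x}$ or a weighted transposition. The sign changes are exactly those which commute with all their conjugates in the isometry group. So conjugation by $U$ preserves the sign changes, and $U$ permutes the coordinate axes.

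\begin{theorem}\label{ThmForm}
Suppose that $\cE$ is not extremal, and let $\Phi:\broe(d,\cE)\to\broe(\partial,\cF)$ be a surjective linear isometry. After composing $\Phi$ with transposition and replacing $\cF$ by $\cF^*$ if necessary, we have $\cF=\cE$ and
\[\Phi(a)=UaV^t\quad\text{for all }a\in\broe(d,\cE).\]
Here $U$ and $V$ are weighted permutations if $\cE\neq\ell_2$, and surjective linear isometries of $\ell_2$ if $\cE=\ell_2$.
\end{theorem}

\begin{proof}
We begin with the classical argument for rank one preservers (cf.\ \cite{MM}). The maximal linear subspaces consisting of elementary tensors are of two kinds, $u\otimes E^\flat$ and $E\otimes v$, with $u,v\neq0$. Two distinct such subspaces have nonzero intersection exactly when they are of different kinds. By Proposition \ref{PropRankOne}, $\Phi$ either preserves or exchanges the two kinds. Transposing if necessary, we assume that it preserves them.

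Write $\Phi(e_{1,1})=u_0\otimes v_0$ with unit vectors $u_0$ and $v_0$. The formulas
\[\Phi(u\otimes e_1^*)=Uu\otimes v_0\quad\text{and}\quad\Phi(e_1\otimes v)=u_0\otimes Vv\]
define surjective linear isometries $U:E\to F$ and $V:E^\flat\to F^\flat$. By the preceding discussion, $\cF=\cE$, and $U$ and $V$ are of the stated type.

For nonzero $u$ and $v$, the operator $\Phi(u\otimes v)$ belongs to both $Uu\otimes F^\flat$ and $F\otimes Vv$. So it equals $c(u,v)\,Uu\otimes Vv$ for some scalar $c(u,v)$. A linear map for which every nonzero vector is an eigenvector is scalar, so $c$ depends on neither variable. Hence $c=c(e_1,e_1^*)=1$.

It remains to pass to an arbitrary $a\in\broe(d,\cE)$. The operator $b=U^{-1}\Phi(a)(V^t)^{-1}\in\cL(E)$ has its rows in $E^\flat$. Fix $x$, and let $a_x$ and $b_x$ be the $x$th rows of $a$ and $b$. By what we have proved,
\[\theta(v):=\|a-e_x\otimes v\|=\|b-e_x\otimes v\|\quad\text{for all }v\in E^\flat.\]
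Changing the sign of the $x$th row preserves norms, so $\theta(2a_x-v)=\theta(v)=\theta(2b_x-v)$. Thus $\theta$ is invariant under translation by $2(a_x-b_x)$. Since $\theta(v)\geq\|v\|-\|a\|$, this forces $a_x=b_x$. So $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmClass}]
\eqref{ClassOne} A bijective coarse equivalence induces an isometry by conjugation with a permutation matrix. Both this map and transposition are order isomorphisms. This proves sufficiency.

Conversely, let $\Phi$ be a surjective linear isometry. Theorem \ref{ThmForm} gives $\cF\in\{\cE,\cE^*\}$, and we may assume that $\Phi(a)=UaV^t$. If $\cE\neq\ell_2$, there are permutations $f$ and $g$ with $\Phi\Pi_{x,y}\Phi^{-1}=\Pi_{f(x),g(y)}$, and Lemma \ref{LemEntries} applies. If $\cE=\ell_2$, then $UV^t=\Phi(1)$ and its adjoint lie in $\broe(\partial,\ell_2)$, so $U\broe(d,\ell_2)U^*=\broe(\partial,\ell_2)$. After complexifying in the real case, Theorem \ref{ThmClose} applies with $\kappa=0$.

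\eqref{ClassTwo} If the algebras are isometric, then $\cF$ is extremal, by Proposition \ref{PropRankOne} with the roles of the bases exchanged. By transposition, we may assume in both directions that $\cE=\cF=c_0$. The norm is then $\|a\|=\sup_x\sum_y|a_{x,y}|$.

Recall that a projection $M$ is an \emph{$M$-projection} if $\|a\|=\max\{\|Ma\|,\|a-Ma\|\}$ for all $a$. Any two $M$-projections commute, and $\ell_1$ has only the trivial ones \cite[Section I.1]{HWW}. Each $P_x$ is an $M$-projection with range $\ell_1$. So every $M$-projection satisfies $MP_x\in\{0,P_x\}$ for each $x$, and the $P_x$ are precisely the minimal nonzero $M$-projections.

Consequently, a surjective linear isometry $\Phi$ satisfies $\Phi P_x\Phi^{-1}=P_{f(x)}$ for a permutation $f$. On each row it acts as a surjective isometry of $\ell_1$. So there are permutations $g_x$ with
\[|\Phi(a)_{f(x),g_x(y)}|=|a_{x,y}|\quad\text{for all }a,\ x\text{ and }y.\]
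By (C1)--(C3), the bijection $\sigma(x,y)=(f(x),g_x(y))$ and its inverse preserve controlled sets. This gives \eqref{EqBalls}.

Conversely, assume \eqref{EqBalls}. For each $x$, enumerate $\N$ in order of nondecreasing $d$-distance from $x$, and also in order of nondecreasing $\partial$-distance from $f(x)$. Let $g_x$ send the $k$th point of the first list to the $k$th point of the second. Balls are initial segments of these lists, so \eqref{EqBalls} says that $\sigma(x,y)=(f(x),g_x(y))$ and its inverse preserve controlled sets. Rearranging entries by $\sigma$ preserves the norm and the order, and preserves finite propagation in both directions. It is the required isometry.
\end{proof}

\begin{example}\label{ExSharp}
In an infinite connected graph of bounded degree, every ball of radius $s$ has at least $s$ points. So \eqref{EqBalls} holds for any two such graphs and any bijection $f$. In particular, let $d$ and $\partial$ be word metrics on $\Z$ and on the free group of rank two, transported to $\N$. They are not coarsely equivalent, yet for extremal $\cE$ there is an isometric order isomorphism between $\broe(d,\cE)$ and $\broe(\partial,\cE)$.

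For $0<\eps<1$, let $\cE_\eps$ be the unit vector basis of $\ell_1$ with the strictly convex norm $(1-\eps)\|\xi\|_1+\eps\|\xi\|_2$. Comparison with $\ell_1$ gives
\[d_{\mathrm{BM}}\big(\broe(d,\cE_\eps),\broe(\partial,\cE_\eps)\big)\leq(1-\eps)^{-4}.\]
So no single constant $\gamma$ works in Theorem \ref{ThmMain}, even for strictly convex spaces.
\end{example}

\section{Open questions}\label{SecOpen}

Our proof of Theorem \ref{ThmMain} uses complex scalars to produce Hermitian operators. For real scalars, we have only treated exact isometries.

\begin{problem}
Does Theorem \ref{ThmMain} hold for real Banach spaces?
\end{problem}

The constant in Theorem \ref{ThmClose} is explicit, but the ultraproduct argument of Section \ref{SecAlmost} is not quantitative.

\begin{problem}
What is the largest possible value of $\gamma(\ell_2)$? Can $\gamma(\ell_p)$ be chosen uniformly for $p$ in a compact subset of $(1,\infty)$?
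\end{problem}

\end{document}
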